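# Győri–Lovász partitions in almost-linear time, with optimal weight error

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed k, we compute a Győri–Lovász partition of any k-connected graph deterministically in time O(m) + n^{1+o(1)}. With vertex weights, every part is within (1 − 1/k)·w_max of its target, from above and from below. This constant is optimal. For arbitrary k, and for directed graphs, we obtain the same guarantee in strongly polynomial time.

## 1. Introduction

Let G be a graph or digraph with vertex set V, n vertices and m edges. Let T ⊊ V be a set of k ≥ 2 *terminals*. Vertices have positive weights w(v), the largest being w_max. Each terminal has a target w_t ≥ w(t), and the targets sum to w(V).

A *rooted partition* is a partition (V_t)_{t∈T} of V in which t ∈ V_t and every vertex of V_t reaches t inside V_t. Its *error* is max_t |w(V_t) − w_t|.

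A *fan* from v ∉ T is a set of paths from v to T that pairwise share only v. A digraph is *k-connected to T* if every v ∉ T has a fan of size k. A k-connected undirected graph has this property for every T.

### Previous results

Győri [5] and Lovász [10] proved that, for unit weights and integer targets, a k-connected graph has a rooted partition with error 0. Lovász's proof covers digraphs that are k-connected to T. Weighted existence theorems appear in [3, 4, 7]. The following algorithms were known.

* Linear time for k = 2 [18] and k = 3 [16], and polynomial time for k = 4 [7].
* Casel, Friedrich, Issac, Niklanovits and Zeif [1] treat all k on two graph classes. On chordal graphs they obtain error less than w_max in time O(n²). On HHI₄²-free graphs they obtain error less than 2w_max in time O(n⁴).
* Polynomial time when the connectivity is Ω(k log² n) [12].
* Hajiaghayi, JafariRaviz, Kaviani and Mohammadkhani [6] recently gave the first polynomial-time algorithm for all k, including digraphs, and a near-linear algorithm for acyclic digraphs. They also make constructive the weighted theorem of [4], which bounds the part weights from above.

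The last result is the state of the art for general graphs. Its invariant is evaluated by one maximum flow per vertex, so a single evaluation already takes at least quadratic time.

### New results

All algorithms below are deterministic. Arithmetic operations on weights have unit cost, and logarithms are binary.

**Theorem 1.** In every k-connected undirected graph, a rooted partition with error at most (1 − 1/k)·w_max can be computed in time

$$O(m)+2^{O(k^2)}\,n^{1+o(1)}.$$

**Theorem 2.** In every digraph that is k-connected to T, a rooted partition with error at most (1 − 1/k)·w_max can be computed

* (a) in time O(n²m log² n), and also
* (b) in time k^{O(1)}·nm log² n.

For unit weights and integer targets the error is an integer below 1, so the partition is exact. Thus Theorem 1 solves the original Győri–Lovász problem in almost-linear time whenever k = o(√log n). To my knowledge, no subquadratic algorithm for general k-connected graphs was known for any k ≥ 4.

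Compared with [1], both theorems remove the restriction on the graph class and lower the error. Compared with [6], they add the faster running times for small k and a sharp two-sided weight bound. For large k, the special-class algorithms of [1] and [6] can still be faster on their classes.

**The constant is optimal for every k**, even on chordal graphs. In K_{k+1}, give each terminal weight 1 and target 2, and give the remaining vertex weight k. The part containing that vertex has error k − 1 = (1 − 1/k)·w_max.

### Method

We contract vertices into terminals while preserving the flow-essential assignment invariant of [6]. That invariant and that strategy are due to [6]. We prove everything we need about them.

Section 2 shows that we may prescribe one candidate contraction per terminal, and that one of the candidates will preserve the invariant. Section 3 gives the optimal rounding. Section 4 lists candidates far in advance, so that new lists are needed only k^{O(1)} log n times. Section 5 uses this lookahead to maintain the invariant quickly, although the interleaving of the lists is not known in advance. Section 6 combines these parts.

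### Cited tools

Besides textbook facts about flows, matchings and linear programming, we use five deterministic algorithms.

* **(T1)** [11] A k-connected graph has a k-connected spanning subgraph with at most kn edges, computable in time O(m).
* **(T2)** [13] Optimal primal and dual solutions of an uncapacitated minimum-cost flow problem can be found in time O(n log n·(m + n log n)).
* **(T3)** [19] Minimum-cost flow with polynomially bounded integer data can be solved exactly in time m^{1+o(1)}.
* **(T4)** [17] Dynamic rooted trees support link, cut, find-root, and minimum and addition along a path to the root, in amortized time O(log n). A flow can be made acyclic by cancelling cycles in time O(m log n).

For an undirected graph B, let μ_B(X,Y) be the maximum number of vertex-disjoint X–Y paths, with one-vertex paths allowed. Equivalently, it is the minimum size of a vertex set meeting all X–Y paths. Two graphs containing a vertex set Z are *Z-equivalent* if min{μ(X,Y), k} is the same in both for all X, Y ⊆ Z.

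* **(T5)** [15, Theorem 1.2] Given an undirected graph of size M and a vertex set Z, a Z-equivalent graph of size 2^{O(k²)}|Z| can be computed in time 2^{O(k²)}M^{1+o(1)}.

## 2. Moves that preserve feasibility

We regard an undirected edge as two arcs and delete all arcs leaving T. Put U = V∖T and c(t) = w_t − w(t), so that c(T) = w(U). The instance (G, T, w, c) will shrink, but n, m and k always refer to the input.

For X ⊆ U, let N(X) be the set of out-neighbours of X outside X. The function |N(X)| is submodular. For R ⊆ T, let N⁻(R) be the set of in-neighbours of R. By Menger's theorem, the maximum size of a fan from v ∈ U is

$$\kappa(v)=\min\{|N(X)| : v\in X\subseteq U\}.$$

Call the minimizers *tight for v*. By submodularity, the union of two such sets is tight.

Let 𝒳_v(t) be the family of tight sets X with t ∈ N(X). A terminal t is *essential* for v if 𝒳_v(t) ≠ ∅. Equivalently, deleting t lowers κ(v), that is, every maximum fan from v uses t. Let E(v) be the set of essential terminals. It contains every terminal out-neighbour of v.

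An *assignment* consists of numbers x(v,t) ≥ 0, zero unless t ∈ E(v), such that

$$\sum_t x(v,t)=w(v)\quad(v\in U),\qquad \sum_v x(v,t)=c(t)\quad(t\in T).$$

The instance is *feasible* if it has an assignment. The input is feasible, since there E(v) = T for all v.

We use two kinds of moves.

### Contraction

To *contract* an arc pt with t ∈ T, delete p, redirect the arcs entering p to t, merge parallel arcs, and decrease c(t) by w(p). The contraction is *safe* if the resulting instance is feasible.

**Lemma 3.** Let v ≠ p. Suppose s is essential for v before the contraction of pt but not after it. Then, before the contraction, 𝒳_v(s) ⊊ 𝒳_v(t).

*Proof.* Primes refer to the contracted graph. Let ψ map p to t and fix all other vertices. For X ⊆ U we have N′(X − p) ⊆ ψ(N(X)), with equality if p ∉ X. For p ∈ X, the inclusion uses t ∈ N(X).

Let X ∈ 𝒳_v(s). If κ′(v) ≥ κ(v), the inclusion forces X − p to be tight in G′, with N′(X − p) = ψ(N(X)) ∋ s. This contradicts the hypothesis, so κ′(v) < κ(v).

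Fix a set Z that is tight in G′. Then

$$|\psi(N(Z))|=\kappa'(v)<\kappa(v)\le |N(Z)|.$$

It follows that p, t ∈ N(Z), that Z is tight in G, and that κ′(v) = κ(v) − 1.

Suppose p ∉ X. Then X ∪ Z is tight in G and p, t, s ∈ N(X ∪ Z). So X ∪ Z is tight in G′ and has s as an out-neighbour, again a contradiction.

Hence every X ∈ 𝒳_v(s) contains p, and so belongs to 𝒳_v(t). The set Z belongs to 𝒳_v(t) and does not contain p, so the inclusion is strict. ∎

### Peeling

Let ∅ ≠ R ⊆ T and A = N⁻(R). A *forest for R* is a set F of arcs from A to R that has no undirected cycle and in which every vertex of A has degree at least 2. We allow A = ∅.

**Lemma 4.** Suppose R has a forest, and let v ∈ U∖A. Then E(v) ∩ R = ∅, and every terminal in E(v) remains essential for v in G′ = G − (A ∪ R).

*Proof.* Let t ∈ R. Root each component of (A ∪ R, F) at a terminal, with t as one of the roots. Match each vertex of A to one of its children. This matches A into R − t.

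Take a maximum fan from v. Cut each path that meets A at its first vertex in A, and extend it by the matching arc. The other paths end outside R. The result is a maximum fan avoiding t, so t ∉ E(v).

Now let X ∈ 𝒳_v(s). By the first part, N(X) ∩ R = ∅, and therefore X ∩ A = ∅. Cut the paths of a maximum fan at their first vertices outside X. They then end at all the vertices of N(X), and those ending in N′(X) = N(X)∖A survive in G′. Consequently |N′(Y)| ≥ |N′(X)| whenever v ∈ Y ⊆ X.

If Z is tight in G′, submodularity gives

$$|N'(X\cup Z)|\le |N'(Z)|+|N'(X)|-|N'(X\cap Z)|\le |N'(Z)|.$$

So X ∪ Z is tight in G′, and s is one of its out-neighbours. ∎

A *block* is a set R together with a forest F for R and nonnegative values on F that sum to w(a) at each a ∈ A and to c(t) at each t ∈ R. To *peel* the block, record F and its values and delete A ∪ R.

Peeling preserves feasibility. By Lemma 4, in any assignment R receives weight only from A. Since c(R) = w(A), the set A sends nothing elsewhere. By Lemma 4 again, the rest of the assignment remains valid.

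### A move always exists

**Lemma 5.** Consider a feasible instance with T ≠ ∅, and let S ⊆ T. For each t ∈ T∖S, let p_t be an in-neighbour of t. Suppose the vertices p_t are distinct and lie outside N⁻(S). Call the arcs p_t t and all arcs entering S *candidates*.

Then some candidate can be contracted safely, or there is a block with R ⊆ S.

*Proof.* For t ∈ E(v), choose positive numbers d(v,t) such that d(v,t) < d(v,s) whenever 𝒳_v(s) ⊊ 𝒳_v(t). Put γ(v,t) = 0 if vt is a candidate, and γ(v,t) = d(v,t) otherwise.

Let x be an assignment minimizing Σ γ(v,t)x(v,t). Take it to be a vertex of the transportation polytope, so that its support is a forest. By linear programming duality there are prices π_t such that

$$x(v,s)>0\ \Longrightarrow\ \gamma(v,s)+\pi_s\le\gamma(v,t)+\pi_t\quad\text{for all }t\in E(v).$$

Let R be the set of terminals of minimum price. Then:

(∗) If x(v,s) > 0 and t ∈ R ∩ E(v), then γ(v,s) ≤ γ(v,t), with equality only if s ∈ R.

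Let A be the set of tails of candidates entering R. By (∗), each vertex of A sends all its weight along candidates entering R.

*Case 1: some p ∈ A sends all its weight to one terminal t.* We claim that x, without the row of p, is an assignment after contracting pt. The sums are correct. Suppose that x(v,s) > 0 with v ≠ p, and that s ceases to be essential for v. Then vs is not an arc. By Lemma 3, t ∈ E(v) and

$$\gamma(v,s)=d(v,s)>d(v,t)\ge\gamma(v,t).$$

This contradicts (∗). So the contraction is safe.

*Case 2: every vertex of A sends weight along at least two candidates.* Each p_t is the tail of only one candidate. Hence R ⊆ S and A = N⁻(R). The support of x at A is a forest for R. By Lemma 4, no other vertex sends weight to R. So this forest, with the values of x, is a block. ∎

## 3. Optimal rounding and the proof of Theorem 2(a)

By Lemma 5 with S = T, we can make safe contractions and peel blocks until no terminal remains. This takes at most n moves. At the end U is empty, because w(U) = c(T) = 0.

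Consider any such sequence of moves. Let C_t consist of t and the vertices contracted into it. In the input graph, every vertex of C_t reaches t inside C_t. Call the vertices outside all the sets C_t *split*.

The recorded forests are vertex-disjoint. Together they form a forest F on the terminals and split vertices, with values x satisfying

$$\sum_t x(a,t)=w(a),\qquad w(C_t)+\sum_a x(a,t)=w_t .$$

If at ∈ F, then a has an arc into C_t. So giving each split vertex to any of its neighbours in F yields a rooted partition. Rounding along a forest goes back to [8]. We need the following sharp two-sided form.

**Lemma 6.** The split vertices can be given to neighbours in F so that the error is at most (1 − 1/k)·w_max. This takes O(k) operations.

*Proof.* Scale so that w_max = 1, and put Δ = 1 − 1/k. Note that 2Δ ≥ 1. An edge at contributes w(a) − x(a,t) to the signed error of t if a is given to t, and −x(a,t) otherwise. The first number is nonnegative, the second is nonpositive, and they differ by at most 1. Hence:

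(†) If z lies in a closed interval of length at least 1, then so does z plus one of the two contributions.

Root each tree at a terminal. Let α_t be the number of terminals in the subtree of t, divided by k. We prove the following from the leaves upwards.

*Claim.* There is a number θ_t with |θ_t| ≤ α_t − 1/k that has the following property. For every contribution e ∈ I_t := [−Δ − θ_t, Δ − θ_t] to t from above, the split vertices below t can be placed so that all terminals in the subtree of t have signed error in [−Δ, Δ].

The interval I_t has length at least 1 and contains [−(1 − α_t), 1 − α_t]. In particular it contains 0, so the claim applied at the roots proves the lemma.

Let a be a child of t, and let β_a ≤ 1 be the sum of α_s over the children s of a. Say that such an s *can gain* if w(a) − x(a,s) ∈ I_s, and *can lose* if −x(a,s) ∈ I_s. By (†), each s can do at least one of these.

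Put η_s = x(a,s)/w(a). Since w(a) ≤ 1, a child that cannot lose has η_s > 1 − α_s, and a child that cannot gain has η_s < α_s. There are three cases.

1. *Some child s cannot lose.* Then s can gain. Every other child s′ can lose, because η_{s′} < α_s ≤ 1 − α_{s′}. Give a to s. The contribution to t has absolute value at most 1 − η_s < β_a.
2. *No child can gain.* Then all can lose. Give a to t. The contribution to t is nonnegative and at most Σ_s η_s < β_a.
3. *All children can lose, and some child s can gain.* Call a *free*. It may be given to either t or s.

Let θ_t be the sum of the contributions from cases 1 and 2. Then |θ_t| ≤ Σ_a β_a = α_t − 1/k.

Given e ∈ I_t, start from e + θ_t ∈ [−Δ, Δ]. Place the free children one at a time, using (†) to keep the error of t in [−Δ, Δ]. Every grandchild s receives a contribution in I_s, so induction completes the placement.

There are fewer than k split vertices, since each has degree at least 2 in F. So the procedure takes O(k) operations. ∎

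**Proof of Theorem 2(a).** We follow the proof of Lemma 5, with S = T, for each move.

Maintain a maximum fan from each v. Each vertex removed by a move costs the fan at most one path. For a contraction of pt, end the path through p at t and discard any other path ending at t. So each fan needs O(n) augmenting-path searches overall, and all fans together cost O(n²m).

To compute E(v) and d(v,·), use the usual vertex-split network. It has unit arcs u⁻u⁺ and an infinite arc u⁺z⁻ for each arc uz. The source is v⁺, and all t⁺ with t ∈ T are merged into the sink. As Σ ranges over the source sides of minimum cuts, the sets {t ∈ T : t⁻ ∈ Σ} are exactly the sets T ∩ N(X) with X tight.

These source sides are the sets that are closed in the residual graph and contain the source but not the sink [14]. Add an arc from every node to the source in the residual graph. Then s ∈ E(v) exactly when s⁻ does not reach the sink. For such s, we have 𝒳_v(s) ⊆ 𝒳_v(t) exactly when s⁻ reaches t⁻. So numbering the strong components in reverse topological order gives d(v,·) in time O(m).

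The transportation problem has at most k(n − k) ≤ m variables. Solve it by (T2). Cycles in the optimal support have zero cost, and cancelling them gives a forest in time O(nm). Each move thus costs O(nm log² n). Lemma 6 finishes the proof. ∎

## 4. Planning contractions in advance

Let H be a digraph with at most n vertices, at most m arcs, and between 1 and k terminals, which are sinks. Call H *matchable* if its terminals have distinct in-neighbours.

A *plan* consists of disjoint nonempty lists P_t of nonterminals, one for each terminal, such that each vertex of P_t has an arc to t or to an earlier vertex of P_t. The lists can be contracted into their terminals in any interleaving.

We want a plan in which exhausting any one list makes substantial progress. We measure progress by an entropy-like potential.

Let L be the least power of two with L ≥ 2kn. A *supply* of H is a vector y ≥ 0 on the nonterminals for which some nonnegative flow satisfies

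$$\mathrm{out}(v)=\mathrm{in}(v)+y(v)\le L\ \text{ at nonterminals},\qquad \mathrm{in}(t)=L\ \text{ at terminals}.$$

The supplies form a polytope, which is nonempty if H is matchable. Define

$$g(z)=\sum_{i=0}^{\log L}\min(z,2^i),\qquad \Phi(H)=\max_{y}\sum_v g(y(v)).$$

Then 0 ≤ Φ(H) ≤ kL(1 + log L).

**Lemma 7.** For matchable H, one can compute in time k^{O(1)}m^{1+o(1)} a plan with the following property. Let H′ be a matchable digraph obtained from H by contractions that remove all vertices of some list. Then Φ(H′) ≤ Φ(H) − L/(2k).

*Proof.* The function g is concave and piecewise linear. It has O(log n) pieces, with integer breakpoints and slopes. So (T3), with split vertices and parallel source arcs, finds an optimal supply y and its flow. Make the flow acyclic by (T4).

*Constructing the plan.* We build lists with y(P_t) ≥ L/k for all t, working on a copy of H. The procedure adapts the sawtooth-cycle technique of [4].

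Start with empty lists, and call t *active* while y(P_t) < L/k. Discard arcs as soon as their flow is zero. We maintain two invariants:

* the flow is acyclic, and out(v) = in(v) + y(v) ≤ L at every remaining nonterminal;
* in(t) + y(P_t) ≥ L at every active terminal.

Any j ≥ 1 active terminals together receive more than jL − jL/k ≥ (j − 1)L. So they have at least j in-neighbours. By Hall's theorem, we can choose distinct in-neighbours p_t for the active terminals.

If p_t t is the only arc leaving some p_t, contract it, keep the flows on the redirected arcs, and append p_t to P_t. Both invariants persist.

Otherwise, let every nonterminal with positive outflow *point* along one of its outgoing arcs, with each p_t pointing along an arc other than p_t t. The pointers form a forest. By flow conservation, the pointer path Q_t from p_t ends at a terminal h(t).

If h(t) is inactive for some active t, put J = {t}. If not, let J be a cycle of the map h, possibly a fixed point. The paths Q_t with t ∈ J lie in different pointer trees, so they are disjoint.

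Let ε be the least flow on an arc of these paths. For each t ∈ J, subtract ε along Q_t and add ε to p_t t. Conservation is preserved, no outflow increases, and no active terminal loses inflow. No arc is created. At least one arc disappears, because the increased arcs are not pointers.

So after O(m) iterations no terminal is active. The lists then form a plan with y(P_t) ≥ L/k for all t.

To implement this, store the pointers and their flows in dynamic trees. To choose the p_t, it suffices to inspect up to k in-neighbours of each terminal. An iteration costs k^{O(1)} log n, plus O(log n) for each arc deleted or redirected. Each arc is redirected at most once. This gives the stated running time.

*Progress.* Suppose all of P_t is removed in H′. Let y′ be an optimal supply of H′, extended by zeros. It is also a supply of H. Indeed, to undo the contraction of an arc ps, route the redirected flow through p; its amount is at most in(s) = L.

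For 0 ≤ z ≤ L, telescoping gives

$$2g(z/2)-g(z)=\min(z,2L)-\min(z,1)\ge z-1 .$$

Apply this on P_t, where y′ vanishes, and use concavity elsewhere. Since (y + y′)/2 is a supply of H,

$$2\Phi(H)\ \ge\ \sum_v 2g\Big(\frac{y(v)+y'(v)}2\Big)\ \ge\ \Phi(H)+\Phi(H')+y(P_t)-|P_t| .$$

Finally, y(P_t) − |P_t| ≥ L/k − n ≥ L/(2k). ∎

## 5. Maintaining connectivity along a plan

Fix a current instance G and lists P_t as in a plan, for some of its terminals. A *state* σ specifies a prefix length σ_t for each list. Let G_σ be the result of contracting these prefixes. A *step* increases one coordinate of σ by one.

Fix j ∈ {1, …, k} and s ∈ T ∪ {⊥}, where deleting ⊥ does nothing. Call v ∈ U *alive at σ* if it is uncontracted and has a fan of size j in G_σ − s. Otherwise v is *dead*.

If v is alive at σ′ and σ′ ≥ σ coordinatewise, then v is alive at σ. To see this, complete each fan path ending at t through the vertices of P_t contracted between σ and σ′. Thus dead vertices stay dead.

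A *monitor* starts at a given state and reports which vertices are alive. It then receives steps online, and after each step it reports the vertices that have just died.

**Proposition 8.** A monitor can be implemented in total time

* (a) k^{O(1)}·nm log n for digraphs;
* (b) 2^{O(k²)}·m·n^{o(1)} if the input is undirected and k ≤ √log n.

### 5.1 The window procedure

A *task* consists of a starting state, an initial segment of the uncontracted part of each list, and a set W of *watched* vertices. The vertices of these segments are its *entries*. The task receives only steps that contract its entries, and it must report the deaths in W.

Each entry and each watched vertex has a positive integer *size*, specified later. The size of the task is the sum of these sizes. A vertex with both roles is counted in both.

Fix r ≥ 1. Give each entry a *mass*, initially equal to its size, and run the following procedure.

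1. In each list, take the longest initial segment of the task's uncontracted entries that has total mass at most r. Call these segments, which may be empty, the *windows*. Let q be the state obtained by contracting all windows. Compute the set D of watched vertices that are alive now and dead at q.
2. If D has total size greater than r, double the masses of all entries in the windows and return to line 1.
3. Otherwise, create a subtask whose entries are the windows and whose watched set is D. Pass steps to it as long as they stay in the windows. When a step leaves the windows, discard the subtask, make the step, compute the deaths in W directly, and return to line 1.

The procedure is correct by monotonicity: a living vertex of W∖D cannot die inside the windows. Each subtask has size at most (k + 1)r. The doubling rule and its analysis are modelled on Littlestone's Winnow algorithm [9].

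**Lemma 9.** If the task has size at most M and 1 ≤ r ≤ M, then line 1 is executed O(k²(M/r) log(2M)) times.

*Proof.* Consider any finite part of the execution. An entry has mass at most r whenever it is in a window. So its mass is doubled at most 1 + log r times.

For a watched vertex v that is initially alive, let τ be the last state actually visited at which v is alive. In each list, call the first vertex uncontracted at τ, if there is one, a *guard* of v. There are at most k guards.

Suppose v ∈ D when the current state is σ. Then σ ≤ τ. Since v is dead at q, monotonicity gives q_t > τ_t for some t. Thus σ_t ≤ τ_t < q_t, so a guard of v lies in a window.

Hence v belongs to D in at most k(1 + log r) doubling rounds. In each doubling round D has size greater than r. So the number δ of doubling rounds satisfies

$$\delta\le k(1+\log r)\,M/r .$$

Each doubling round adds at most kr to the total mass, so the total mass never exceeds M + δkr. When a step leaves the windows, one whole window and the following entry have been contracted since the last execution of line 1. Their mass exceeds r. Different such events involve disjoint sets of entries, so there are at most M/r + δk of them. Adding the two counts proves the lemma. ∎

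**Proof of Proposition 8(a).** Use one task for each vertex v. Put W = {v}, give the watched vertex size n + 1, give all entries size 1, and take r = n. In line 3 the set D is then empty, so no subtask is needed.

By Lemma 9, the task makes O(k² log n) fan computations, each in time O(km). It also spends constant time per step. Summing over v gives the bound. ∎

### 5.2 Compressing undirected tasks

For part (b) we apply the window procedure recursively, on compressed graphs. Recursion with vertex sparsifiers is known for update sequences given entirely in advance; see [2]. Lemma 9 lets us use it when the interleaving is unknown.

**Lemma 10.** If B and B\* are Z-equivalent, they remain so after the same set F of edges with both ends in Z is added to each.

*Proof.* Let X, Y ⊆ Z and suppose μ_{B+F}(X,Y) = a < k. By Menger's theorem, B + F has a separation (V₁, V₂) with X ⊆ V₁, Y ⊆ V₂ and |V₁ ∩ V₂| = a. Here a separation is a pair of sets covering the vertices such that each edge lies inside one of them.

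Thus μ_B(V₁ ∩ Z, V₂ ∩ Z) ≤ a, and the same holds in B\*. So B\* has a separation whose sides contain V₁ ∩ Z and V₂ ∩ Z respectively and share at most a vertices. Every edge of F lies inside one of these sides. Hence μ_{B\*+F}(X,Y) ≤ a. The converse is symmetric. ∎

**Proof of Proposition 8(b).** Our moves keep G[U] symmetric. We may therefore regard the current G as an undirected graph with no edges inside T.

*Representing states.* Form a multigraph Γ from G as follows. For each p ∈ P_t and each edge up with u ∈ U, add an edge ut, which we call *derived from up*.

At state σ, an original edge is present if neither end has been contracted. The derived edge ut is present if p has been contracted and u has not. Edges at s are never present. The resulting graph Γ_σ equals G_σ − s, up to parallel edges and isolated vertices.

Let N_σ(v) be the set of neighbours of v in Γ_σ. Then

$$v\text{ is alive at }\sigma\iff \mu_{\Gamma_\sigma}(N_\sigma(v),T)\ge j. \tag{1}$$

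Indeed, deleting v from a fan gives the required paths. Conversely, shorten disjoint paths so that each meets N_σ(v) only at its start and T only at its end. They then avoid v and extend to a fan.

Give u ∈ U size 1 + deg_G(u), both as an entry and as a watched vertex. The edges *belonging to u* are the original edges at u and the edges derived from them. There are at most 3 deg_G(u) of these. They include every edge of Γ at u, and every edge whose presence depends on whether u has been contracted.

*The stored graph.* Consider a task of size at most M, where M ≥ 1. Call an edge *explicit* if it belongs to an entry or to a watched vertex. Let Z consist of T and the ends of the explicit edges, so |Z| ≤ k + 6M.

The other edges do not change status during the task. Those that are present form its *background*. The task stores its explicit edges, and a graph of size 2^{O(k²)}M that is Z-equivalent to its background. By Lemma 10, these data determine (1) for all watched vertices at all states of the task.

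The top task has all uncontracted list vertices as entries and watches U. Its size is O(m), and its background has no edges.

The explicit edges of a subtask are among those of its parent. To construct the subtask's stored graph, take the parent's stored graph and add the present edges that cease to be explicit. Then apply (T5) with the smaller set Z. This is correct by Lemma 10. It costs at most KM, where K = 2^{O(k²)}n^{o(1)}. The size bound in (T5) depends only on k and the new set Z, so the factors 2^{O(k²)} do not accumulate during the recursion.

*Direct evaluation.* We can evaluate (1) for all v ∈ W at any given state of the task as follows. Pass to a task at that state with no entries. Split W into halves by cardinality, construct the stored graph for each half, and recurse. For a single watched vertex, use at most k augmenting-path searches.

There are O(log n) levels, and the task sizes on each level sum to at most M. After absorbing the extra factors into K, a direct evaluation costs at most KM.

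*The recursion.* Let b = 2^{⌈√log n⌉}; we may assume that n exceeds a suitable absolute constant. Let M₀ = O(m) bound the size of the top task, and put M_{i+1} = (k + 1)M_i/b.

A task at depth i has size at most M_i. If M_i ≤ b, it makes a direct evaluation after each of its at most b steps. Otherwise it runs the window procedure with r = M_i/b.

By Lemma 9, each task creates at most ρ = O(k²b log n) subtasks. Outside these subtasks it spends time O(ρKM_i). So the total time at depth i is

$$O(\rho K\cdot\rho^iM_i)=O(\rho KM_0)\cdot\big(O(k^3\log n)\big)^i .$$

Since k ≤ √log n, the depth is O(√log n). The last factor is therefore (log n)^{O(√log n)} = n^{o(1)}. Also ρ = n^{o(1)}. Summing over the depths proves the bound. ∎

## 6. Proofs of Theorems 1 and 2(b)

### The algorithm

Maintain a feasible instance and a set S ⊆ T, initially empty. Write H = G − (S ∪ N⁻(S)), with terminal set T∖S. Run the following until T is empty, and then apply Lemma 6.

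**A.** While the terminals of H do not have distinct in-neighbours in H, find a set of them that violates Hall's condition and add it to S. If S = T, go to C.

**B.** Compute a plan for H by Lemma 7 and start a *phase*. Let p_t be the first uncontracted vertex of P_t. As long as one of the arcs p_t t can be contracted safely in G, contract such an arc. As soon as a list is exhausted, end the phase and go to A. If none of these arcs is safe, end the phase and go to C.

**C.** If an arc entering some t ∈ S can be contracted safely, contract it and remove t from S; alternatively, peel a block with R ⊆ S and reset S to ∅. Go to A.

When C is reached, the hypotheses of Lemma 5 hold and no arc p_t t is safe. So one of the two moves in C is available. All moves preserve feasibility. By Section 3, the output is a rooted partition with the claimed error.

### The number of phases

Consider the *deficiency* |S| − |N⁻(S)|. It is zero initially and after each reset, and it never exceeds k.

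* Each enlargement of S in A increases it.
* Contractions in B change neither S nor N⁻(S).
* A contraction of pt in C removes t from S and at least p from N⁻(S), and adds nothing to N⁻(S). So the deficiency does not decrease.

In particular, |N⁻(S)| ≤ k at all times. Between resets there are at most k enlargements, and hence at most k² contractions in C. There are at most k resets, because peeling deletes a terminal. So the enlargements and the executions of C number O(k³) in total.

Between two such events, H changes only by planned contractions, and it is matchable at the start of each phase. By Lemma 7, Φ(H) drops by at least L/(2k) from the start of one phase to the start of the next. Since Φ(H) ≤ kL(1 + log L), there are O(k² log n) phases between events. So there are O(k⁵ log n) phases overall.

The matchings in A and all the plans therefore cost k^{O(1)}m^{1+o(1)} in total.

### Testing safety

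Let σ be the current state of a phase, and let e_t be the unit vector of the list P_t. For each t ∈ T∖S, each s ∈ T ∪ {⊥} and each j ≤ k, keep a monitor for (j, s) on G at state σ + e_t. When the algorithm makes a step that does not end the phase, every monitor makes a step in the same coordinate.

For each possible next contraction, these O(k³) monitors give the resulting value of κ(v), both with and without each terminal s. They therefore give all the resulting sets E(v). The monitors make O(k³n) reports per phase, and each report is processed in time k^{O(1)}.

**Proof of Theorem 2(b).** By Proposition 8(a), the monitors cost k^{O(1)}nm log² n over all phases.

Given the sets E(v), testing feasibility is a maximum-flow problem in a bipartite network with at most k nodes on one side. Simple paths in this network have O(k) arcs, so Dinic's algorithm takes time O(k³n). All safety tests in B thus cost k^{O(1)}n².

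For each of the O(k³) executions of C, follow the proof of Lemma 5 as implemented in Section 3, computing the fans from scratch. This costs O(knm + nm log² n). The move it finds is one of those allowed in C, because no planned candidate is safe. Summing these costs gives the bound. ∎

**Proof of Theorem 1.** If k > √log n, then Theorem 2(a) already takes time n^{O(1)} = 2^{O(k²)}. So assume k ≤ √log n. Apply (T1) in time O(m). From then on the graph has at most kn edges.

By Proposition 8(b), the monitors cost 2^{O(k²)}n^{1+o(1)} over all phases.

Since w(U) = c(T), the max-flow min-cut theorem shows that an instance is feasible exactly when

$$\sum_{v:\ E(v)\subseteq R}w(v)\le c(R)\qquad\text{for every }R\subseteq T. \tag{2}$$

For each possible next contraction and each R ⊆ T, maintain the total weight of the remaining vertices that would have E(v) = R. Update these totals from the monitor reports. Then (2) can be tested in time 2^{O(k)}, so all safety tests in B cost 2^{O(k)}n.

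In C, at most k² arcs enter S, because |N⁻(S)| ≤ k. For each of them, compute all sets E(v) after its contraction, using monitors with no lists, and test (2). If none is safe, find a block by trying every R ⊆ S and every forest for R. There are 2^{O(k²)} possibilities. For each forest, the required edge values are determined, or shown not to exist, by repeatedly removing leaves.

Each of the O(k³) executions of C therefore costs 2^{O(k²)}n^{1+o(1)}. The total running time is O(m) + 2^{O(k²)}n^{1+o(1)}. ∎
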